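\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CE}{{\cal E}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CL}{{\cal L}}
\newcommand{\CS}{{\cal S}}
\newcommand{\half}{\tfrac12}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}
\title{A least-squares proof of the minimum variational principles for
time-harmonic waves in a dissipative medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milton and Willis showed that, under general boundary conditions, the real
parts of time-harmonic elastic, acoustic or electromagnetic fields in a lossy
body minimize a quadratic functional. Here this is proved by observing that
the functional is, up to an additive constant, half the squared norm of the
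residual of the original complex constitutive law. The law is not
reformulated, and no Legendre transform or first variation is used. The same
formula gives the converse, the principles for partly lossless bodies (without
a limiting process) and the principles of Hashin--Shtrikman type.
\end{abstract}

\section{Introduction}
Minimum principles for time-harmonic fields in dissipative media originate with
Cherkaev and Gibiansky (1994), who treated the quasistatic limit. Milton,
Seppecher and Bouchitt\'e (2009) extended them to waves, for boundary
conditions which, in elastodynamics, fix the real parts of both the
displacement and the traction. The general result, covering Dirichlet, Neumann
and mixed conditions, is due to Milton and Willis (2010), cited below as MW.
[Equation numbers prefixed by MW refer to the arXiv version.] A finite element
implementation was given by Richins and Dobson (2012).

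MW give two derivations. The first takes the imaginary part of a complex
stationary principle, makes two partial Legendre transforms, and interchanges
an infimum with a supremum. The second, modelled on that of Milton, Seppecher
and Bouchitt\'e, is the shortest known to us. There the constitutive law is
solved for the imaginary parts of the fields in terms of the real parts, the
matrix of the new law is shown to be positive definite, and the first variation
of the functional is reduced to a surface term. [See Milton (2020) for a
Hermitian form of this reformulation.] The converse, that a minimizer yields a
solution, takes a further Euler--Lagrange argument, which Milton, Seppecher and
Bouchitt\'e supply for their boundary conditions. In both papers the principles
for partly lossless bodies are reached by a formal limit.

Here these steps are replaced by one identity, equation (\ref{key}). It shows
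that the functional of MW measures the failure of the ordinary complex
constitutive law when the real parts of the fields are varied and the imaginary
parts are held at their true values. The principle then says that a square is
least where it vanishes, and the converse is the case of equality. The same
lines apply when the loss is only semidefinite. When it is definite, the
identity also gives existence and uniqueness, by orthogonal projection.

We remark that minimizing a constitutive residual is an old idea. It goes back
to the hypercircle method of Prager and Synge (1947) and the error in
constitutive relation of Ladev\`eze and Leguillon (1983); see Aquino and Bonnet
(2018) for its use in time-harmonic elasticity. The weight used below, the
inverse of the dissipative part of the moduli, also arises in the self-dual
Lagrangians for non-symmetric operators [see Ghoussoub (2007), and section 2 of
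Armstrong and Mourrat (2016)]. Milton, Seppecher and Bouchitt\'e themselves
mention a least-squares principle, for the residual of the differential
equation, and put it aside as uninformative. What we have not seen elsewhere is
the identification of the functional of MW with a complex constitutive
residual, and the proof that results.

MW also obtain principles of the type introduced by Hashin and Shtrikman
(1962). These are deduced in section 4 by completing one more square, a step
which is classical (Hill 1963). Acoustics and electromagnetism need only a
change of notation. The evaluation of the infinite-body Green's function in the
appendix of MW is a separate calculation, on which the principles do not
depend, and it is not revisited.

\section{Preliminaries for elastodynamics}
Let $\Omega$ be a bounded Lipschitz domain with outward normal $n$, and let the
time dependence be $e^{i\omega t}$ with $\omega>0$. Single and double primes
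mark real and imaginary parts. The displacement $u$, strain
$e=e(u)=\half(\nabla u+\nabla u^T)$, stress $\sigma$ and momentum density $p$
obey
\begin{equation}
\dv\sigma+f=i\omega p,\qquad \sigma=Ce,\qquad p=i\omega\rho u,
\label{eqs}
\end{equation}
where $f$ is the body force. All fields are square integrable, and $u\in H^1$.
Much as in Milton, Seppecher and Bouchitt\'e (2009), we collect them as
\begin{equation}
X=(e,\omega u),\qquad Y=(\sigma,ip),\qquad Z=\diag(C,-\rho).
\label{XYZ}
\end{equation}
The residual of any pair $U=(X,Y)$, real or complex, is
\begin{equation}
RU=Y-ZX,
\end{equation}
so the constitutive relations read $RU=0$. The tensor $Z(x)$ is bounded,
measurable and symmetric. Except at the end of section 3, $Z''$ is uniformly
positive definite, that is, $C''$ and $-\rho''$ are. For real fields $a$, $b$
and real pairs $F=(a,b)$, $\tilde F=(\tilde a,\tilde b)$ we write
\begin{equation}
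\ip ab=\int_\Omega a\cdot b\,dx,\qquad
[F,\tilde F]=\ip{\tilde a}{b}-\ip{a}{\tilde b}.
\end{equation}

As in MW, the source and the boundary data are carried by a pair
$U_0=(X_0,Y_0)$. It is formed as in (\ref{XYZ}) from fields $u_0$, $\sigma_0$,
$p_0$ that satisfy the equation of motion and the boundary conditions, but not
necessarily the constitutive relations. The type of boundary condition is
described by the closed space $\CS$ of real pairs by which $U'$ may differ from
$U_0'$. The problem is to find $U$ with
\begin{equation}
RU=0,\qquad U'-U_0'\in\CS,\qquad U''-U_0''\in\CS^\circ,
\label{prob}
\end{equation}
where $\CS^\circ$ consists of the real pairs $\tilde F$ such that
$[F,\tilde F]=0$ for all $F\in\CS$. The principles will be proved for an
arbitrary closed subspace $\CS$.

To see that (\ref{prob}) includes the problems of MW, let $V$ be a closed space
of real displacements with $H^1_0\subset V\subset H^1$, and let $\CE(V)$
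consist of the fields $a=(e(v),\omega v)$ with $v\in V$. This space is closed
in $L^2$, by Korn's inequality
$\|v\|_{H^1}\le c(\|e(v)\|_{L^2}+\|v\|_{L^2})$ (Nitsche 1981). By the
definition of the weak divergence, $\CE(H^1_0)^\perp$ consists of the square
integrable fields $b=(\tau,\omega^{-1}\dv\tau)$ with $\tau$ symmetric, and for
these
\begin{equation}
\ip ab=\int_{\partial\Omega}v\cdot\tau n\,dS.
\label{green}
\end{equation}
Hence $\CE(V)^\perp$ consists of those such fields whose traction does no work
on $V$. For Dirichlet, Neumann or mixed conditions, take $V$ to be the
displacements whose prescribed components vanish on $\partial\Omega$. Then
\begin{equation}
\CS=\CE(V)\times\CE(V)^\perp=\CS^\circ,
\label{standard}
\end{equation}
and (\ref{prob}) is the weak form of the boundary value problem for
(\ref{eqs}).

Prescribing $u'$ and $\sigma'n$, or $u''$ and $\sigma''n$, corresponds
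respectively to
\begin{equation}
\CS_{\min}=\CE(H^1_0)\times\CE(H^1)^\perp,\qquad
\CS_{\max}=\CE(H^1)\times\CE(H^1_0)^\perp.
\end{equation}
These two spaces are exchanged by $\CS\mapsto\CS^\circ$. So if $\CS$ is any
closed space between them, $\CS^\circ$ also lies between them, and (\ref{prob})
still implies (\ref{eqs}). By (\ref{green}), its last condition is then the
vanishing of the surface term in (MW 3.18), which is how MW specify their most
general boundary conditions.

\section{The minimum principles for elastodynamics}
A \emph{trial pair} is a real pair $F=(a,b)$ with $F-U_0'\in\CS$. In physical
terms $a=(\ul e',\omega\ul u')$ and $b=(\ul\sigma',-\ul p'')$, where
$\ul e'=e(\ul u')$ and $\dv\ul\sigma'+f'=-\omega\ul p''$, and where $\ul u'$
and $\ul\sigma'$ meet the boundary conditions imposed on the real parts. The
functional of MW is
\begin{equation}
I(F)=\half\ip F{\CL F}+[F,U_0''],\quad
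\CL=\begin{pmatrix}Z''+Z'(Z'')^{-1}Z'&-Z'(Z'')^{-1}\\
-(Z'')^{-1}Z'&(Z'')^{-1}\end{pmatrix}.
\label{I}
\end{equation}
Indeed the two blocks of $Z$ give the two quadratic terms of (MW 3.12), and
\[
[F,U_0'']=\int_\Omega\bigl(e_0'':\ul\sigma'-\omega u_0''\cdot\ul p''
-\sigma_0'':\ul e'-\omega p_0'\cdot\ul u'\bigr)\,dx
\]
is its linear term. The principle, together with its converse, is that
\emph{if $U$ solves {\rm(\ref{prob})} then
\begin{equation}
I(U')=\min_F I(F),
\label{principle}
\end{equation}
the minimum being over trial pairs, and every minimizer is the real part of a
solution.}

To prove it, give the complex fields the real inner product and norm
\[
(r,s)=\ip{r'}{(Z'')^{-1}s'}+\ip{r''}{(Z'')^{-1}s''},\qquad \|r\|^2=(r,r).
\]
For real pairs we have
\[
RF=(b-Z'a)-iZ''a,\qquad iR\tilde F=Z''\tilde a+i(\tilde b-Z'\tilde a).
\]
The squared norm of the first is
$\ip{b-Z'a}{(Z'')^{-1}(b-Z'a)}+\ip a{Z''a}$, which is $\ip F{\CL F}$
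[compare (MW 3.5)]. Since $Z'$ is symmetric, the inner product of the two is
\begin{equation}
(RF,iR\tilde F)=\ip{b-Z'a}{\tilde a}-\ip{a}{\tilde b-Z'\tilde a}=[F,\tilde F].
\label{key}
\end{equation}
Now trial pairs differ by elements of $\CS$, and $U''-U_0''\in\CS^\circ$. So
replacing $U_0''$ by $U''$ changes $I$ only by a constant, and by (\ref{key})
it turns $I$ into $\half\|RF\|^2+(RF,iRU'')$. Up to another constant this is
$\half\|R(F+iU'')\|^2$, which vanishes at $F=U'$. Therefore
\begin{equation}
I(F)-I(U')=\half\|R(F+iU'')\|^2 .
\label{square}
\end{equation}
The right side is non-negative, and is zero exactly when $F+iU''$ solves
(\ref{prob}). This proves the principle and its converse.

The identity (\ref{key}) also shows that there is exactly one solution, and
hence exactly one minimizer. [For the conditions (\ref{standard}) existence and
uniqueness are familiar from the Lax--Milgram lemma.] The map $F\mapsto r=RF$
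from real pairs to complex fields has the bounded inverse $a=-(Z'')^{-1}r''$,
$b=r'+Z'a$. Thus $R\CS$ is closed, every complex field has the form
$iR\tilde F$, and by (\ref{key}) the orthogonal complement of $R\CS$ is
$iR\CS^\circ$. With $U=U_0+\Phi+i\tilde\Phi$, problem (\ref{prob}) reads
\begin{equation}
-RU_0=R\Phi+iR\tilde\Phi,\qquad \Phi\in\CS,\quad\tilde\Phi\in\CS^\circ.
\end{equation}
It asks for the orthogonal decomposition of a given field, which exists and is
unique.

The other forms of the result can now be read off. Integration by parts gives
\begin{equation}
[F,U_0'']=\int_\Omega(f'\cdot u_0''-f''\cdot\ul u')\,dx
+\int_{\partial\Omega}(u_0''\cdot\ul\sigma'n-\ul u'\cdot\sigma_0''n)\,dS,
\label{surface}
\end{equation}
which, on dropping the constant first term, is the form used in (MW 3.19).
Since $RU'=-iRU''$, (\ref{key}) gives $\|RU'\|^2=-[U',U'']$, so the minimum
value is
\begin{equation}
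I(U')=\half[U',2U_0''-U''].
\label{value}
\end{equation}
When $f=0$ this is the surface integral (MW 3.20). Still with $f=0$, the choice
$\CS=\CS_{\max}$, $U_0=U$ turns (\ref{principle}) into
$\ip F{\CL F}\ge[U'-2F,U'']$, that is,
\begin{equation}
\ip F{\CL F}\ge\int_{\partial\Omega}\bigl\{(2\ul u'-u')\cdot\sigma''n
+u''\cdot(\sigma'-2\ul\sigma')n\bigr\}\,dS,
\label{tomo}
\end{equation}
with no boundary conditions on the trial fields. This is the bound (MW 3.22) on
the Dirichlet to Neumann map.

Finally, suppose only that $Z''\ge0$. Let $(Z'')^{-1}$ denote the inverse on
the range of $Z''$, extended by zero on its kernel, and admit only those real
pairs for which
\begin{equation}
b-Z'a\in\operatorname{range}Z''\ \text{ almost everywhere},\qquad
\|RF\|<\infty.
\label{range}
\end{equation}
For such pairs (\ref{key}) is unchanged, and the real and imaginary parts of
their residuals lie in the range of $Z''$, where the norm is definite. Both
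parts of a solution satisfy (\ref{range}), because $Y'-Z'X'=-Z''X''$ and
$Y''-Z'X''=Z''X'$. So the proof of (\ref{square}) applies word for word: if a
solution exists, the minimizers are exactly the real parts of solutions.

When $\rho''=0$, condition (\ref{range}) says that
$\ul p''=\omega\rho'\ul u'$, and the quadratic term involving $\rho$
disappears. This is the principle (MW 3.24). If also $C''=0$ in a subregion
$\Psi$, then (\ref{range}) requires $\ul\sigma'=C'\ul e'$ in $\Psi$, and the
remaining quadratic term is integrated over $\Omega\setminus\Psi$. This is
(MW 3.26).

In this generality a solution has to be assumed, as it tacitly is in MW, since
a lossless body may be at resonance. However, under the conditions
(\ref{standard}) the problem is unaltered when $Z$, $Y$ and $Y_0$ are
multiplied by $e^{i\theta}$. Hence, whenever $(e^{i\theta}Z)''$ is uniformly
positive definite, there is a unique solution and the rotated principle noted
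by MW holds. If $\rho''=0$ while $\rho'$ and $C''$ are uniformly positive
definite, any sufficiently small negative $\theta$ will do.

\section{The principles of Hashin--Shtrikman type}
Let $Z''$ again be uniformly positive definite. Introduce a comparison medium
$\CL_0$ that is real, symmetric, bounded and uniformly positive definite, and
such that $\Delta=\CL-\CL_0$ has a bounded inverse. No block structure is
required. For a trial pair $F$ and a real square integrable polarization $T$
put
\begin{equation}
K(F,T)=[F,U_0'']+\ip TF+\half\ip F{\CL_0F}-\half\ip T{\Delta^{-1}T},
\label{K}
\end{equation}
and let $W(T)=\inf_FK(F,T)$. Apart from the order and signs of the components,
this is (MW 4.6). The assertion is that \emph{$W$ is stationary only at the
true polarization $T=\Delta U'$, where its value is $I(U')$ and the infimum is
attained at $F=U'$. This point is the minimum of $W$ if $\CL_0>\CL$, and the
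maximum if $\CL_0<\CL$.}

To check this, complete the square in $T$:
\[
K(F,T)=I(F)-\half\ip{T-\Delta F}{\Delta^{-1}(T-\Delta F)}.
\]
Write $F=U'+\Phi$ with $\Phi\in\CS$, and $T=\Delta U'+t$. Then
$R(F+iU'')=R\Phi$, and (\ref{square}) gives
\begin{align}
K(F,T)-I(U')
&=\half\|R\Phi\|^2-\half\ip{t-\Delta\Phi}{\Delta^{-1}(t-\Delta\Phi)}
\label{K1}\\
&=\half\ip\Phi{\CL_0\Phi}+\ip t\Phi-\half\ip t{\Delta^{-1}t}.
\label{K2}
\end{align}
Let $\Pi$ be the $L^2$ projection onto $\CS$, and let
$\CH_0=\Pi(\Pi\CL_0\Pi)^{-1}\Pi\ge0$, the inverse being taken on $\CS$.
Expression (\ref{K2}) is least at $\Phi=-\CH_0t$, so
\begin{equation}
W(T)=I(U')-\half\ip t{(\Delta^{-1}+\CH_0)t}.
\label{W}
\end{equation}
Thus $t=0$ is a stationary point, with $\Phi=0$ and $W=I(U')$. It is the
maximum when $\Delta>0$, by (\ref{W}), and the minimum when $\Delta<0$, by
(\ref{K1}). At any stationary point $(\Delta^{-1}+\CH_0)t=0$, so that $W=I(U')$
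and $t=\Delta\Phi$. Then (\ref{K1}) forces $R\Phi=0$, whence $\Phi=0$ and
$t=0$. This proves the assertion.

The unknown solution can be removed from (\ref{W}). The minimizing pair for
$T=0$, which is the solution in the comparison medium, is
$F_0=U'+\CH_0\Delta U'$. Expanding (\ref{W}) therefore gives
\begin{equation}
W(T)=W(0)+\ip T{F_0}-\half\ip T{(\Delta^{-1}+\CH_0)T},
\end{equation}
with stationarity condition $(\Delta^{-1}+\CH_0)T=F_0$. These are (MW 4.12) and
(MW 4.13).

\section{The principles for acoustics}
The proofs used only that $Z$ is bounded, symmetric and dissipative and that
$\CS$ is closed. So it suffices to put the other wave equations in the form
(\ref{prob}). In acoustics the pressure $P$, momentum $p$ and velocity $v$ obey
\begin{equation}
-\nabla P+f=i\omega p,\quad h=\dv v,\quad h=-i\omega kP,\quad v=rp,
\end{equation}
where the compressibility $k$ has $k''<0$ and the symmetric inverse density $r$
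has $r''>0$. Take
\begin{equation}
X=(\omega P,-i\omega p)=(\omega P,\nabla P-f),\quad Y=(-ih,-i\omega v),\quad
Z=\diag(-k,r).
\end{equation}
Now $\CE(V)$ consists of the fields $a=(\omega\phi,\nabla\phi)$ with
$\phi\in V$, and it is closed by the definition of the $H^1$ norm. The fields
orthogonal to $\CE(H^1_0)$ are $b=(\dv w,\omega w)$, which is the form of $Y$
with $w=-iv$, and (\ref{green}) becomes
$\ip ab=\omega\int_{\partial\Omega}\phi\,w\cdot n\,dS$. Thus (\ref{prob})
expresses boundary conditions on $P$ and $v\cdot n$.

Omitting the underlines, a trial pair has $a=(\omega P',\omega p'')$ and
$b=(h'',\omega v'')$, and
\begin{equation}
[F,U_0'']=\int_\Omega\bigl\{\omega(P_0''h''+h_0'P')
+\omega^2(v_0'\cdot p''-p_0'\cdot v'')\bigr\}\,dx.
\end{equation}
So (\ref{principle}) is the principle (MW 5.8), and the counterparts of
(\ref{surface})--(\ref{tomo}) are (MW 5.10--5.12). When $r''=0$, condition
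(\ref{range}) reads $v''=r'p''$ and we obtain (MW 5.14).

\section{The principles for electrodynamics}
With time dependence $e^{-i\omega t}$, Maxwell's equations are
\begin{equation}
\nabla\times E=i\omega B,\quad\nabla\times H=-i\omega D+j,\quad
D=\varepsilon E,\quad H=mB,
\end{equation}
where $\varepsilon$ and $m=\mu^{-1}$ are symmetric, $\varepsilon''>0$ and
$m''<0$. Take
\begin{equation}
X=(E,iB),\qquad Y=(D,-iH),\qquad Z=\diag(\varepsilon,-m).
\end{equation}
The spaces $H^1_0$ and $H^1$ are replaced by $H_0({\rm curl})$ and
$H({\rm curl})$, and $\CE(V)$ is the closed space of fields
$a=(\phi,\omega^{-1}\nabla\times\phi)$ with $\phi\in V$. The fields orthogonal
to $\CE(H_0({\rm curl}))$ are $b=(-\omega^{-1}\nabla\times w,w)$, which is the
form of $Y-Y_0$ with $w=-i(H-H_0)$, and (\ref{green}) becomes
$\ip ab=\omega^{-1}\int_{\partial\Omega}(\phi\times w)\cdot n\,dS$. Thus
(\ref{prob}) expresses boundary conditions on the tangential components of $E$
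and $H$.

A trial pair has $a=(E',-B'')$ and $b=(D',H'')$, and
\begin{equation}
[F,U_0'']=\int_\Omega\bigl(E_0''\cdot D'+B_0'\cdot H''
-D_0''\cdot E'-H_0'\cdot B''\bigr)\,dx.
\end{equation}
So (\ref{principle}) is the principle (MW 6.8), and the counterparts of
(\ref{surface})--(\ref{tomo}) are (MW 6.11--6.13). [The surface integral in
(MW 6.11) should carry the factor $\omega^{-1}$.] When $m''=0$, condition
(\ref{range}) reads $H''=m'B''$ and we obtain (MW 6.15). The principles of
section 4 hold unchanged, both here and in acoustics.

\section*{References}
\begingroup\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item Aquino, W. and M. Bonnet (2018). Analysis of the error in constitutive
equation approach for time-harmonic elasticity imaging. arXiv:1812.03653.

\item Armstrong, S. N. and J.-C. Mourrat (2016). Lipschitz regularity for
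elliptic equations with random coefficients. \emph{Arch. Ration. Mech. Anal.}
219, 255--348. arXiv:1411.3668.

\item Cherkaev, A. V. and L. V. Gibiansky (1994). Variational principles for
complex conductivity, viscoelasticity, and similar problems in media with
complex moduli. \emph{J. Math. Phys.} 35, 127--145.

\item Ghoussoub, N. (2007). Anti-self-dual Lagrangians: variational resolutions
of non-self-adjoint equations and dissipative evolutions. \emph{Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire} 24, 171--205. arXiv:math/0503571.

\item Hashin, Z. and S. Shtrikman (1962). On some variational principles in
anisotropic and nonhomogeneous elasticity. \emph{J. Mech. Phys. Solids} 10,
335--342.

\item Hill, R. (1963). New derivations of some elastic extremum principles. In
\emph{Progress in Applied Mechanics: The Prager Anniversary Volume}, 99--106.
Macmillan, New York.

\item Ladev\`eze, P. and D. Leguillon (1983). Error estimate procedure in the
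finite element method and applications. \emph{SIAM J. Numer. Anal.} 20,
485--509.

\item Milton, G. W. (2020). A unifying perspective on linear continuum
equations prevalent in science. Part I: Canonical forms for static, steady, and
quasistatic equations. arXiv:2006.02215.

\item Milton, G. W., P. Seppecher and G. Bouchitt\'e (2009). Minimization
variational principles for acoustics, elastodynamics and electromagnetism in
lossy inhomogeneous bodies at fixed frequency. \emph{Proc. R. Soc. A} 465,
367--396. arXiv:0807.1336.

\item Milton, G. W. and J. R. Willis (2010). Minimum variational principles for
time-harmonic waves in a dissipative medium and associated variational
principles of Hashin--Shtrikman type. \emph{Proc. R. Soc. A} 466, 3013--3032.
arXiv:1001.2773.

\item Nitsche, J. A. (1981). On Korn's second inequality. \emph{RAIRO Anal.
Num\'er.} 15, 237--248.

\item Prager, W. and J. L. Synge (1947). Approximations in elasticity based on
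the concept of function space. \emph{Quart. Appl. Math.} 5, 241--269.

\item Richins, R. B. and D. C. Dobson (2012). A numerical minimization scheme
for the complex Helmholtz equation. \emph{ESAIM Math. Model. Numer. Anal.} 46,
39--57. arXiv:1007.5319.
\end{list}
\endgroup

\end{document}
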